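\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Ordered Size Ramsey Number of Hypergraph Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{monotone path} $P_n^{(k)}$ is the ordered $k$-uniform hypergraph whose $n$ edges are its intervals of $k$ consecutive vertices.
Its \emph{ordered size Ramsey number} is the least number of edges in an ordered hypergraph that contains a monochromatic copy of it under every edge-coloring.
For $k=3$ and two colors, the setting of the Erd\H{o}s--Szekeres cups--caps theorem, we determine this number up to a constant factor: it is $\Theta(64^n n^{-9/2})$.
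For every fixed uniformity $k\ge 3$ and number of colors $q\ge2$, we show that it is $N^{k-o(1)}$ but also $o(N^k)$, where $N+1$ is the ordered Ramsey number.
In contrast, Balogh, Clemen, Heath, and Lavrov~\cite{BCHL} showed that for graphs it is $N^{2-1/q+o(1)}$.
\end{abstract}

\section{Introduction}

Ramsey's theorem~\cite{R} guarantees a monochromatic copy of any given graph or hypergraph in every edge-coloring of a large enough complete one.
Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{EFRS} asked how many edges can be saved by allowing hosts that are not complete. The least possible number of edges is the \emph{size Ramsey number}.
For cliques nothing can be saved, by an observation of Chv\'atal recorded in~\cite{EFRS}.
Paths lie at the other extreme, as Beck~\cite{B} proved that linearly many edges suffice.

Dudek, La Fleur, Mubayi, and R\"odl~\cite{DLMR} carried the question over to hypergraphs.
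There too, unordered tight paths have linear size Ramsey numbers, by a theorem of Letzter, Pokrovskiy, and Yepremyan~\cite{LPY}.

Paths become more expensive when they must respect a direction or an order.
In oriented graphs, the directed path requires $\Theta(n^2\log n)$ edges, by results of Buci\'c, Letzter, and Sudakov~\cite{BLS} and Letzter and Sudakov~\cite{LS}.
An \emph{ordered $k$-graph} is a $k$-uniform hypergraph with a linear order on its vertices, which copies are required to preserve.
The \emph{monotone path} $P_n^{(k)}$ has $n+k-1$ vertices, and its edges are the $n$ intervals of $k$ consecutive vertices.
Let $\tilde r(P_r^{(k)},P_s^{(k)})$ be the fewest edges in an ordered $k$-graph all of whose red-blue colorings contain a red $P_r^{(k)}$ or a blue $P_s^{(k)}$. Let $\tilde r(P_n^{(k)};q)$ be the diagonal version with $q$ colors.
For graphs, Balogh, Clemen, Heath, and Lavrov~\cite{BCHL} proved that
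\[
\tfrac18r^2s\le\tilde r(P_r^{(2)},P_s^{(2)})\le Cr^2s(\log s)^3\qquad(2\le r\le s),
\]
and that $\tilde r(P_n^{(2)};q)$ is $n^{2q-1}$ up to a polylogarithmic factor.
Since the smallest complete host has $n^q+1$ vertices, this is a polynomial saving.

The graph problem is a sparse form of the Erd\H{o}s--Szekeres theorem on monotone subsequences.
The same 1935 paper~\cite{ES} contains the cups--caps theorem, whose proof shows that every red-blue coloring of the triples on $\binom{r+s}{r}+1$ ordered vertices contains a red $P_r^{(3)}$ or a blue $P_s^{(3)}$. This number of vertices is best possible.
Fox, Pach, Sudakov, and Suk~\cite{FPSS} began the study of monotone paths in all uniformities, including size and online versions.
Moshkovitz and Shapira~\cite{MS} then found the exact number of vertices needed, which we describe in the language of Milans, Stolee, and West~\cite{MSW}.
Suppose that we seek $P_{n_i}^{(k)}$ in color $i$ for some $i\in[q]$. Put
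\[
Q_2=\prod_{i=1}^q\{0,\dots,n_i-1\}
\]
with the coordinatewise order, and let $Q_{j+1}$ be the set of down-sets of $Q_j$, ordered by inclusion.
The smallest complete host has $N+1$ vertices, where $N=|Q_k|$.

For $k\ge3$, the size Ramsey number is trivially at most $\binom{N+1}{k}$.
The best lower bound that we know of in the literature is $N^{1-o(1)}$, due to P\'erez-Gim\'enez, Pra\l at, and West~\cite{PPW}.
They proved it for the online game, in which edges are chosen adaptively, and showed that $N^{1+o(1)}$ edges suffice there.

Our main theorem gives the order of magnitude in the cups--caps setting.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there are constants $c,C>0$ such that, whenever $s^\varepsilon\le r\le s$,
\[
\frac{c}{rs^2}\binom{r+s}{r}^3\le \tilde r(P_r^{(3)},P_s^{(3)})\le \frac{C}{rs^2}\binom{r+s}{r}^3 .
\]
In particular, $\tilde r(P_n^{(3)},P_n^{(3)})=\Theta(64^n n^{-9/2})$.
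\end{theorem}

The answer can be read as $NW^2$, where $W=\Theta(N/(s\sqrt r))$ is the width of $Q_3$ (see Stanley~\cite{St}). No logarithmic factor appears.

Section~\ref{sec:upper} contains the upper bound.
Like the host in~\cite{BCHL}, ours is dense at short range and random at long range, but only one scale of randomness is needed.
The main step is a supersaturation statement for sequences of down-sets, which we deduce from a flow on $Q_3$.
Counting along random chains goes back to Lubell~\cite{Lu}, and was used for supersaturation in posets by Noel, Scott, and Sudakov~\cite{NSS}, among others.
The weights of our flow come from Proctor's linear-algebraic proof~\cite{P} of Stanley's theorem.

Section~\ref{sec:lower} contains the lower bound.
Following Reimer~\cite{Re} and~\cite{BCHL}, we treat vertices of high and low degree separately.
A hypergraph with few edges may still cover every pair of vertices, so we cannot give distinct labels to the vertices of each edge.
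Instead, we choose labels that tolerate repetitions within an edge, as long as the edge is not constant.

In Section~\ref{sec:general}, we use both methods to determine the exponent for every uniformity and every number of colors.

\begin{theorem}\label{thm:general}
Fix $k\ge3$ and $q\ge2$, and let $N+1$ be the $q$-color ordered Ramsey number of $P_n^{(k)}$. As $n\to\infty$,
\[
N^k\exp\!\big(-(\log N)^{o(1)}\big)\le \tilde r(P_n^{(k)};q)\le O\!\left(N^k\Big(\frac{\log\log N}{\log N}\Big)^{(k-1)/2}\right).
\]
\end{theorem}

Thus the polynomial saving available for graphs disappears in every higher uniformity, although the complete host is never optimal for long paths.
Also, the online game is cheaper than the offline problem by a factor of $N^{k-1-o(1)}$.
We do not obtain the order of magnitude when $k\ge4$ or $q\ge3$, and our arguments do not improve the bounds for graphs.

Logarithms are natural, and $[m]=\{1,\dots,m\}$.
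We list the vertices of an edge or a path in increasing order.
A \emph{cover} in a family of down-sets is a pair $(X,Y)$ with $X\subset Y$ and $|Y\setminus X|=1$, and a \emph{chain} is a sequence of down-sets in which consecutive terms form covers.

\section{Proof of the Upper Bound of Theorem~\ref{thm:main}}\label{sec:upper}

The first two lemmas are stated for all $k\ge3$, since we need them again in Section~\ref{sec:general}.
Given an ordered graph $G$ and a labeling $v\mapsto X_v\in Q_k$ of its vertices, call a pair $u<v$ a \emph{descent} if $X_u\supseteq X_v$.
Let $H_k(G)$ be the ordered $k$-graph whose edges are the vertex sets of the monotone $k$-vertex paths in $G$.
The following is the argument of~\cite{MS,MSW}, run in a host that need not be complete.

\begin{lemma}\label{lem:labels}
Suppose that in every labeling of $G$ by elements of $Q_k$, some edge of $G$ is a descent.
Then every $q$-coloring of $H_k(G)$ contains $P_{n_i}^{(k)}$ in color $i$ for some $i$.
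\end{lemma}

\begin{proof}
Suppose that some coloring contains no such path.
For $i=k-1,\dots,1$, we label each monotone $i$-vertex path of $G$ by an element of $Q_{k+1-i}$ so that
\begin{equation}\label{eq:shift}
f(v_0\dots v_{i-1})\not\ge f(v_1\dots v_i)\quad\text{for every monotone path }v_0\dots v_i\text{ in }G.
\end{equation}
For $i=k-1$, record for each color the largest number of edges in a monotone path of that color in $H_k(G)$ ending with the given $k-1$ vertices.
This vector lies in $Q_2$, and \eqref{eq:shift} holds in the coordinate given by the color of the edge $v_0\dots v_{k-1}$.

For $i<k-1$, let $f(v_1\dots v_i)$ be the down-set generated by the labels $f(uv_1\dots v_i)$, where $u$ ranges over the neighbors of $v_1$ that precede it.
Then $f(v_0\dots v_i)\in f(v_1\dots v_i)$.
If this element also belonged to $f(v_0\dots v_{i-1})$, it would be at most $f(uv_0\dots v_{i-1})$ for some $u$, contrary to \eqref{eq:shift} for $i+1$.
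This proves \eqref{eq:shift} for $i$.

For $i=1$ we obtain a labeling in which no edge is a descent, a contradiction.
\end{proof}

A \emph{flow} on $Q_k$ assigns a nonnegative weight $\varphi(X,Y)$ to each cover. Define
\[
\inn(X)=\sum_Z\varphi(Z,X),\qquad \out(X)=\sum_Y\varphi(X,Y),\qquad \theta(X)=\max\{1,\inn(X),\out(X)\}.
\]
The \emph{cost} of the flow is $\sum_X(\theta(X)-\inn(X))$.
The next lemma turns a cheap flow with small weights into a sparse host.

\begin{lemma}\label{lem:host}
Let $N=|Q_k|\ge2$. Suppose that $Q_k$ has a flow of cost at most $W$ in which every weight is at most $\delta$ and $\theta(X)\le30$ for all $X$.
Suppose also that a positive integer $j$ satisfies
\[
jW\le N\qquad\text{and}\qquad j!\,\delta^j\le\frac{W}{65N\log N}.
\]
Then there is an ordered graph $G$ that satisfies the hypothesis of Lemma~\ref{lem:labels} and for which $H_k(G)$ has at most $128N(129jW)^{k-1}$ edges.
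\end{lemma}

\begin{proof}
We first decompose the flow into chains.

\begin{claim}\label{claim:chains}
There are weights $\nu(C)\ge0$ on the chains $C$ of $Q_k$ such that:
\begin{enumerate}[label=(\alph*)]
\item\label{c:mass} the total weight is at most $W$;
\item\label{c:point} the chains containing any given $X$ have total weight between $1$ and $30$;
\item\label{c:pair} if $X\subset Y$ and $|Y\setminus X|\ge j$, then the chains containing both have total weight at most $30\,j!\,\delta^j$.
\end{enumerate}
\end{claim}

\begin{proof}
Start a random walk at each $X$ with mass $\theta(X)-\inn(X)$.
From $X$, the walk moves to $Y$ with probability $\varphi(X,Y)/\theta(X)$ for each cover $(X,Y)$, and stops with the remaining probability.
Let $\nu(C)$ be the mass of the walks with trajectory $C$. Then \ref{c:mass} holds by the definition of cost.

By induction on $|X|$, the mass passing through $X$ is $\theta(X)-\inn(X)+\sum_Z\varphi(Z,X)=\theta(X)$. This gives \ref{c:point}.

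For \ref{c:pair}, consider a walk through $X$ and condition on its position $Z$ when it reaches size $|Y|-j$, if it does.
There are at most $j!$ chains from $Z$ to $Y$. Each step has probability at most $\delta$, because $\theta\ge1$.
So the walk reaches $Y$ with probability at most $j!\,\delta^j$, and \ref{c:pair} follows from \ref{c:point}.
\end{proof}

Note that $W\ge1$, as $\inn(\emptyset)=0$.
Divide the vertex set $[64N]$ into $b=\lceil N/(jW)\rceil$ intervals, called \emph{blocks}, of sizes as equal as possible.
Then $b\le 2N/(jW)$, and each block has at most $65jW$ vertices.

\begin{claim}\label{claim:descents}
If a labeling of $[64N]$ by elements of $Q_k$ has no descent within a block, then it has at least $65N^2(\log N)/W$ descents.
\end{claim}

\begin{proof}
Fix a chain $C$, and let $V_C$ be the set of vertices whose labels lie on $C$.
Say that $v\in V_C$ is \emph{deep} for $C$ if some earlier $u\in V_C$ has $|X_u|\ge|X_v|+j$.
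We show that all but at most $|C|+jb$ vertices of $V_C$ are deep.

Any two labels on $C$ are comparable, so within each block the sizes $|X_v|$ strictly increase along $V_C$.
At most $|C|$ vertices of $V_C$ have a label larger than those of all earlier vertices of $V_C$.
Let $v$ be any other vertex of $V_C$ that is not deep, and let $\mu$ be the largest size of a label on $C$ that is used in an earlier block.
Then $\mu-j<|X_v|\le\mu$. Hence each block contains at most $j$ such vertices, as required.

By parts \ref{c:mass} and \ref{c:point} of Claim~\ref{claim:chains},
\[
\sum_C\nu(C)\big(|V_C|-|C|-jb\big)\ge 64N-30N-jbW\ge32N .
\]
Every vertex $v$ that is deep for $C$ belongs to a descent $u<v$ whose labels lie on $C$ and differ in size by at least $j$.
By \ref{c:pair}, a given descent arises in this way for chains of total weight at most $30\,j!\,\delta^j$.
The number of descents is therefore at least $N/(j!\,\delta^j)\ge65N^2(\log N)/W$.
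\end{proof}

Let $G$ contain all pairs that lie within a block, and each other pair independently with probability $W/N$.
A labeling with a descent inside a block has a descent in $E(G)$.
For any other labeling, Claim~\ref{claim:descents} shows that no descent is an edge with probability at most $e^{-65N\log N}$.
There are $N^{64N}$ labelings, so $G$ fails the hypothesis of Lemma~\ref{lem:labels} with probability at most $N^{-N}\le\frac14$.

The expected number of neighbors following any vertex is at most $65jW+64W\le129jW$.
The edges of a path are independent, so the expected number of edges in $H_k(G)$ is at most $64N(129jW)^{k-1}$.
By Markov's inequality, twice this bound holds with probability at least $\frac12$. Some choice of $G$ therefore has both properties.
\end{proof}

It remains to find a flow in the cups--caps case.
Here $Q_2=\{0,\dots,r-1\}\times\{0,\dots,s-1\}$. We write $M=r+s$, so that $N=|Q_3|=\binom Mr$.
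For $X\in Q_3$ and $i\in[r]$, \emph{row} $i$ of $X$ consists of its elements with first coordinate $r-i$.
Let $p_i(X)$ be $i$ plus the length of row $i$. Then
\[
S(X)=\{p_1(X)<\dots<p_r(X)\}
\]
defines a bijection from $Q_3$ to the $r$-subsets of $[M]$.
We have $X\subseteq Y$ if and only if $p_i(X)\le p_i(Y)$ for all $i$.
A cover replaces some $p\in S(X)$ by $p+1\notin S(X)$.

\begin{proof}[Proof of the Upper Bound of Theorem~\ref{thm:main}]
By increasing $C$, we may assume that $s$, and hence $r$, is large in terms of $\varepsilon$.
Give each cover that replaces $p$ by $p+1$ the weight
\[
\omega_p=\frac{120\,p(M-p)}{rM^2}\le\frac{30}{r}.
\]
Each $X$ is the lower set in at most $r$ covers and the upper set in at most $r$ covers, so $\theta(X)\le30$.
To bound the cost, we use
\[
\theta(X)-\inn(X)\le|\out(X)-\inn(X)|+\mathbf 1[\inn(X)<1].
\]

Since $\omega_0=\omega_M=0$, summation by parts gives
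\[
\out(X)-\inn(X)=\sum_{p=1}^{M-1}\omega_p\big(\mathbf 1[p\in S(X)]-\mathbf 1[p+1\in S(X)]\big)
=\frac{120}{rM^2}\sum_{p\in S(X)}(M+1-2p).
\]
For uniformly random $X$, the last sum is a sum of $r$ samples without replacement from a population with mean $0$ and variance less than $M^2/3$.
Its expected absolute value is thus at most $M\sqrt r$, and
\[
\sum_X|\out(X)-\inn(X)|\le\frac{120N}{M\sqrt r}.
\]

Next, fix at least $M/5$ disjoint pairs $\{p,p+1\}$ with $M/4\le p\le3M/4$. For these, $\omega_p\ge20/r$.
Hence $\inn(X)\ge1$ if at least $r/20$ of these pairs have $p\notin S(X)$ and $p+1\in S(X)$.
Consider a random subset of $[M]$ that contains each element independently with probability $r/M\le\frac12$.
The expected number of such pairs is at least $r/10$, so by Chernoff's bound there are fewer than $r/20$ with probability at most $e^{-r/80}$.
The subset has its most likely size, $r$, with probability at least $1/(M+1)$.
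As $r\ge s^\varepsilon$, the number of $X$ with $\inn(X)<1$ is at most $(M+1)e^{-r/80}N\le N/(M\sqrt r)$.

The cost is therefore at most $W=121N/(M\sqrt r)$.
Take $\delta=30/r$ and $j=\lceil3/\varepsilon\rceil$.
Then $j!\,\delta^j=O_\varepsilon(s^{-3})$, whereas $\log N\le M$ gives $W/(65N\log N)=\Omega(s^{-5/2})$. Also $jW\le N$.
Lemmas~\ref{lem:labels} and~\ref{lem:host} now yield a host with $O_\varepsilon(NW^2)=O_\varepsilon(N^3/(rs^2))$ edges.
\end{proof}

\section{Proof of the Lower Bound of Theorem~\ref{thm:main}}\label{sec:lower}

We keep the notation $M$, $N$, $p_i(X)$, and $S(X)$. By decreasing $c$, we may again assume that $r$ and $s$ are large.
We need two families of labels, $\cA$ for vertices of low degree and $\cB$ for vertices of high degree.

\begin{lemma}\label{lem:families}
There are disjoint families $\cA,\cB\subseteq Q_3$ with $|\cA|=\Omega(N/(s\sqrt r))$ and $|\cB|=\Omega(N)$, and a maximal element $z_A$ of each $A\in\cA$, such that:
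\begin{enumerate}[label=(\alph*)]
\item\label{f:in} if $A\in\cA$ and $X\in(\cA\cup\cB)\setminus\{A\}$, then $A\setminus X$ contains an element other than $z_A$;
\item\label{f:out} if $A\in\cA$ and $B\in\cB$, then $B\not\subseteq A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=\lceil3M/r\rceil$, so that $6\le t\le7s/r$.
Let $\cA_0$ consist of the $X$ for which $S(X)$ avoids the first $t$ and the last $t$ elements of $[M]$. Then
\[
|\cA_0|=\binom{M-2t}{r}\ge\Big(1-\frac{2t}{s}\Big)^rN\ge e^{-28}N .
\]
For uniformly random $X\in\cA_0$, the variance of $|X|=\sum_ip_i(X)-\binom{r+1}{2}$ is at most $rM^2/12$.
By Chebyshev's inequality, at least half of $\cA_0$ has size within $M\sqrt r/2$ of the mean.
So there is $\cA\subseteq\cA_0$ with $|\cA|\ge|\cA_0|/(8M\sqrt r)$ whose members all have the same size and the same parity of $p_1$.
Row $1$ of each $A\in\cA$ is nonempty, since $p_1(A)>t$. Let $z_A$ be its largest element, which is maximal in $A$.

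Let $\cB$ consist of the $X$ for which $S(X)$ contains exactly two of the first $t$ elements of $[M]$ and exactly one of the last $t$. Then
\[
|\cB|=t\binom t2\binom{M-2t}{r-3}\ge\frac{t^3}{3}\cdot\frac{r^3}{2M^3}\,|\cA_0|\ge|\cA_0|.
\]

If $A\in\cA$ and $B\in\cB$, then $p_r(B)>p_r(A)$, which proves \ref{f:out}.
Also $p_2(B)<p_2(A)$, so $A\setminus B$ meets row $2$. This proves \ref{f:in} for $X\in\cB$.
If $X\in\cA\setminus\{A\}$, then $A\setminus X\ne\emptyset$ because $|X|=|A|$.
Finally, $A\setminus X=\{z_A\}$ would give $p_1(X)=p_1(A)-1$, which the parity condition excludes.
\end{proof}

\begin{proof}[Proof of the Lower Bound of Theorem~\ref{thm:main}]
Let $H$ be an ordered $3$-graph with at most $|\cA|^2|\cB|/36$ edges. This bound is $\Omega(N^3/(rs^2))$.
We color $H$ with no red $P_r^{(3)}$ and no blue $P_s^{(3)}$.

At most $|\cB|$ vertices have degree greater than $|\cA|^2/12$.
Give them distinct labels $X_v\in\cB$ whose sizes are nondecreasing along the vertex order.
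Then $X_v\not\subseteq X_u$ for any two such vertices $u<v$.

Give each remaining vertex an independent, uniformly random label $X_v\in\cA$.
An edge among these vertices has three equal labels with probability $|\cA|^{-2}$, and it meets at most $|\cA|^2/4$ other such edges.
By the Lov\'asz Local Lemma~\cite{EL}, we can fix the labels so that no edge of $H$ has three equal labels.

Now assign an element $f(uv)\in X_v\subseteq Q_2$ to every pair $u<v$.
If $X_u=X_v$, then this label lies in $\cA$, and we set $f(uv)=z_{X_v}$.
Otherwise choose $f(uv)\in X_v\setminus X_u$, avoiding $z_{X_v}$ if $X_v\in\cA$.
This is possible by Lemma~\ref{lem:families} and the ordering of the labels from $\cB$.

We claim that $f(uv)\not\ge f(vw)$ for every edge $uvw$ of $H$.
If $X_w\ne X_v$, then the down-set $X_v$ contains $f(uv)$ but not $f(vw)$, and the claim follows.
If $X_w=X_v$, then $X_u\neq X_v$. In this case $f(vw)=z_{X_v}$ is maximal in $X_v$, and $f(uv)$ is a different element of $X_v$.

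Color $uvw$ red if $f(vw)$ exceeds $f(uv)$ in the first coordinate, and blue otherwise.
By the claim, the second coordinate increases on every blue edge.
The two coordinates take only $r$ and $s$ values, so red monotone paths have fewer than $r$ edges and blue ones have fewer than $s$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

In this section $Q_2=\{0,\dots,n-1\}^q$, and $n$ is large in terms of $k$ and $q$.
Each $Q_j$ is divided into \emph{levels}, by coordinate sum when $j=2$ and by cardinality when $j\ge3$.
Every subset of a level generates a different down-set.
The poset $Q_2$ has at most $qn$ levels, and $Q_j$ has $|Q_{j-1}|+1$ levels for $j\ge3$.
It follows by induction on $j$ that some level of $Q_j$ has $\Omega(|Q_j|^{1/2})$ elements and that
\begin{equation}\label{eq:growth}
|Q_j|=O\big((\log|Q_{j+1}|)^2\big)\qquad(2\le j<k).
\end{equation}

\begin{proof}[Proof of the Upper Bound of Theorem~\ref{thm:general}]
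Let $d=\log N/(2\log(|Q_{k-1}|+1))$. By \eqref{eq:growth}, $d=\Omega(\log N/\log\log N)$.
A down-set is determined by its maximal elements, so at most $(|Q_{k-1}|+1)^d=\sqrt N$ members of $Q_k$ have at most $d$ maximal elements.

Partition $Q_k$ according to the intersection of a down-set with the odd levels of $Q_{k-1}$.
Given this intersection, an element of an even level is \emph{free} if all elements immediately below it are present and all elements immediately above it are absent.
The free elements can be included or omitted arbitrarily, and the status of every other element is forced.
So each part is a Boolean cube.
Exchanging odd and even gives a second partition into cubes, and each cover of $Q_k$ is an edge of exactly one cube from the two partitions.

Call a cube \emph{large} if its dimension is at least $d/2$.
A maximal element of $X$ is free in one of the two cubes containing $X$, so all but at most $\sqrt N$ down-sets lie in a large cube.
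Give weight $2/h$ to every edge of each large cube of dimension $h$, and weight $0$ to all other covers.
Then every weight is at most $\delta=4/d$, and $\theta(X)\le4$ for all $X$.

Suppose that $X$ lies in a large cube of dimension $h$ and contains $a$ of its free elements. Put $x=2a/h-1$.
This cube contributes $1+x$ to $\inn(X)$ and $1-x$ to $\out(X)$.
Consequently, if $X$ lies in a large cube, then $\theta(X)-\inn(X)$ is at most the sum of $3|x|$ over the one or two large cubes containing $X$.
The average of $|x|$ over a large cube is at most $h^{-1/2}\le\sqrt{2/d}$.
The cost of the flow is therefore at most
\[
6N\sqrt{2/d}+\sqrt N\le W:=10N/\sqrt d .
\]
Since $d^{3/2}/\log N\to\infty$, the conditions of Lemma~\ref{lem:host} hold with $j=2$.
Together with Lemma~\ref{lem:labels}, it gives a host with $O(NW^{k-1})=O(N^kd^{-(k-1)/2})$ edges.
\end{proof}

For the lower bound, we need labels that tolerate up to $k-1$ consecutive repetitions.
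Define
\[
s_3=1,\qquad s_{j+1}=(|Q_{j-1}|+1)^{2s_j}\quad(3\le j\le k).
\]
By \eqref{eq:growth} and induction, $\log s_{j+1}=|Q_{j-1}|^{o(1)}=(\log|Q_j|)^{o(1)}$.
These numbers are chosen so that, for $3\le j\le k$ and $w\in Q_j$,
\begin{equation}\label{eq:ball}
\big|\{y\in Q_j:\ |y|\le|w|,\ |w\setminus y|\le s_j\}\big|\le s_{j+1}.
\end{equation}
Indeed, such a $y$ is determined by $w\setminus y$ and $y\setminus w$, each of which is a subset of $Q_{j-1}$ of size at most $s_j$.

Choose a family $\cA$ greedily inside a largest level of $Q_k$ so that $|A\setminus B|>s_k$ for all distinct $A,B\in\cA$. By \eqref{eq:growth} and \eqref{eq:ball},
\begin{equation}\label{eq:code}
|\cA|\ge\frac{N}{(|Q_{k-1}|+1)\,s_{k+1}}\ge N\exp\!\big(-(\log N)^{o(1)}\big).
\end{equation}

For $A\in\cA$, put $w_k(A)=A$, and note that $|w_k(A)|>s_k$.
For $j=k,\dots,4$, let $w_{j-1}(A)$ be an element of $w_j(A)$ of largest cardinality.
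If we had $|w_{j-1}(A)|\le s_{j-1}$, then \eqref{eq:ball} would give $|w_j(A)|\le s_j$.
So $|w_j(A)|>s_j$ for all $j\ge3$, and in particular these sets are nonempty.
Let $w_2(A)$ be a maximal element of $w_3(A)$.

Say that $x\in Q_j$ is \emph{far from $A$} if either $j\ge3$ and $|w_j(A)\setminus x|>s_j$, or $j=2$ and $x\not\ge w_2(A)$.
In both cases $x\not\ge w_j(A)$.

\begin{claim}\label{claim:far}
If $j\ge3$ and $x\in Q_j$ is far from $A$, then some element of $w_j(A)\setminus x$ is far from $A$.
\end{claim}

\begin{proof}
It suffices to show that at most $s_j$ elements of $w_j(A)$ fail to be far from $A$.
For $j=3$, the only such element is $w_2(A)$, by its maximality.
For $j\ge4$, apply \eqref{eq:ball} to $w_{j-1}(A)$, which has the largest cardinality among the elements of $w_j(A)$.
\end{proof}

\begin{claim}\label{claim:tuples}
For each $1\le i\le k-1$ there is a map $g\colon\cA^i\to Q_{k+1-i}$ such that $g(A,\dots,A)=w_{k+1-i}(A)$ for all $A\in\cA$, and every nonconstant sequence $(A_0,\dots,A_i)$ in $\cA$ satisfies:
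\begin{enumerate}[label=(\alph*)]
\item\label{t:shift} $g(A_0,\dots,A_{i-1})\not\ge g(A_1,\dots,A_i)$;
\item\label{t:far} if $A_1=\dots=A_i$, then $g(A_0,\dots,A_{i-1})$ is far from $A_i$.
\end{enumerate}
\end{claim}

\begin{proof}
For $i=1$, take $g(A)=A$. Both properties follow from the choice of $\cA$.

Suppose that $g$ is defined on sequences of length $i\le k-2$.
Put $g(A,\dots,A)=w_{k-i}(A)$ on constant sequences of length $i+1$.
For a nonconstant sequence, use \ref{t:shift} to choose
\[
g(A_0,\dots,A_i)\in g(A_1,\dots,A_i)\setminus g(A_0,\dots,A_{i-1}).
\]
If $A_1=\dots=A_i$, choose this element to be far from $A_i$, as \ref{t:far} and Claim~\ref{claim:far} allow.
Note that $g(A_0,\dots,A_i)\in g(A_1,\dots,A_i)$ holds for constant sequences as well.

Now let $(A_0,\dots,A_{i+1})$ be nonconstant.
If $A_1=\dots=A_{i+1}$, then $A_0\ne A_1$, so $g(A_0,\dots,A_i)$ was chosen to be far from $A_{i+1}$.
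This gives \ref{t:far}, and hence \ref{t:shift}.
Otherwise, the down-set $g(A_1,\dots,A_i)$ contains $g(A_0,\dots,A_i)$ but not $g(A_1,\dots,A_{i+1})$, which again gives \ref{t:shift}.
\end{proof}

\begin{proof}[Proof of the Lower Bound of Theorem~\ref{thm:general}]
Let $\chi=\lfloor|\cA|/2\rfloor$, and let $H$ be an ordered $k$-graph with at most $\chi^k$ edges.
Label its vertices independently at random, using $\chi$ members of $\cA$.
The expected number of edges with constant labels is at most $\chi$, so we may fix a labeling with at most $\chi$ such edges.
Select one vertex from each of them, and give each selected vertex its own unused label from $\cA$.
In the resulting labeling $v\mapsto A_v$, no edge is constant.

Apply Claim~\ref{claim:tuples} with $i=k-1$.
For every edge $v_1\dots v_k$, the vector $g(A_{v_2},\dots,A_{v_k})\in Q_2$ exceeds $g(A_{v_1},\dots,A_{v_{k-1}})$ in some coordinate. Use that coordinate as the color of the edge.
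Along a monochromatic monotone path, one coordinate increases with every edge, so the path has fewer than $n$ edges.
Hence $\tilde r(P_n^{(k)};q)>\chi^k$, and \eqref{eq:code} completes the proof.
\end{proof}

\end{document}
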